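\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Si}{\Sigma^\infty_+}
\newcommand{\op}{\mathrm{op}}
\newcommand{\xto}{\xrightarrow}
\newcommand{\lr}[1]{\langle #1\rangle}
\DeclareMathOperator{\thh}{THH}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
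\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trf}{trf}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title[The THH Transfer, One Simplex at a Time]{The Topological Hochschild Homology Transfer,\\ One Simplex at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19D55, 55M20, 55R12}

\begin{document}

\begin{abstract}
Campbell and Ponto proved that the Reidemeister trace of a self-map is a transfer in twisted topological Hochschild homology. We give a short proof that starts from the definition of the Reidemeister trace by fixed point indices. The transfer is a sum over the simplices of a triangulation, and after an explicit deformation of the map each nonzero term is the contribution of a single fixed point. The argument uses no bicategories and no duality theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

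\section{Introduction}

A fixed point of a map $f\colon X\to X$ carries two pieces of information. One is an integer, its index. The other is a component of the twisted free loop space
\[
\cL X^f=\{(x,\gamma): \gamma \text{ is a path from } f(x) \text{ to } x\},
\]
namely the component $[x]$ of the constant path. For a map of a finite polyhedron with finitely many fixed points, the Reidemeister trace records both:
\begin{equation}\label{eq:R}
R(f)=\sum_{f(x)=x}\ind(f,x)\,[x]\ \in\ \Z[\pi_0\cL X^f]=\pi_0\Si\cL X^f .
\end{equation}
Homotopy invariance extends this definition to all self-maps of spaces of finite homotopy type. An element of $\pi_0$ is a homotopy class of maps out of the sphere spectrum, so we regard $R(f)$ as a map $S\to\Si\cL X^f$.

The same spectrum appears in topological Hochschild homology. Write $\Mod^c_A$ for the category of compact modules over a ring spectrum $A$, and let $F$ be restriction of $\Si\Omega X$-modules along $f$. Giving a spectrum the trivial action of $\Omega X$ defines a transfer $\trf_f$ into the $F$-twisted $\thh$ of $\Mod^c_{\Si\Omega X}$ (Definition~\ref{defn:transfer}). The main theorem of Campbell and Ponto identifies this map.

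\begin{thm}[{\cite[Thm.~1.1 and \S6]{CP}}]\label{thm:main}
Let $X$ have the homotopy type of a finite CW-complex and let $f\colon X\to X$ be a map. The composite
\[
S\simeq\thh(\Mod^c_S)\xto{\ \trf_f\ }\thh(\Mod^c_{\Si\Omega X};F)\simeq\Si\cL X^f
\]
is the Reidemeister trace $R(f)$.
\end{thm}

This is the form in which the theorem is stated and proved in \cite[\S6]{CP}. The introduction of \cite{CP} also displays a factorization through untwisted $\thh$. That factorization exists when $f\simeq\id$ but not in general; see Remark~\ref{rmk:factor}. We do not need $X$ to be connected or $f$ to be based.

The original proof is a chain of comparisons. Results of Ponto \cite{Pon10,Pon16} carry \eqref{eq:R} to a trace in the bicategory of parametrized spectra, formed using Costenoble--Waner duality. An equivalence of bicategories with shadows, due to Lind and Malkiewich \cite{LM18,LM19}, carries this to a trace over ring spectra. The theory developed in \cite{CP} then moves that trace across Morita equivalence, and an appendix computes the target.

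We use none of these comparisons, and evaluate the transfer instead. It sends the unit to the class of a single twisted endomorphism. Additivity writes this class as a sum with one term for each simplex of $X$. We deform $f$ so that each open simplex either misses its own image or is expanded about a unique fixed point. The nonzero terms are then exactly the terms of \eqref{eq:R}.

The second theorem of \cite{CP} describes the inverse of the Morita equivalence. It is not needed for Theorem~\ref{thm:main}, but it follows from the same Morita lemma by a single naturality square. We prove it with coefficients, as in \cite[Thm.~1.1]{CLMPZ}.

\begin{thm}[{\cite[Thm.~1.2]{CP}}]\label{thm:pi0}
Let $A$ be a ring spectrum, $Q$ an $(A,A)$-bimodule and $M$ a compact $A$-module. The Morita equivalence
\[
\thh(\Mod^c_A;-\wedge_AQ)\simeq\thh(A;Q)
\]
takes the class of a map $\varphi\colon M\to M\wedge_AQ$ to the bicategorical trace of $\varphi$. In particular, for $Q=A$ it takes $[\id_M]$ to $\chi(M)=\tr(\id_M)$.
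\end{thm}

The contribution here is the route, and its ingredients have long histories. Morita invariance and additivity for $\thh$ are well known \cite{DM,BM,CLMPZ,HNS}; we include versions of the standard short proofs (compare \cite{Mal}). Ramzi \cite{Ram} used additivity of $\thh$ to prove additivity of traces, and Ponto and Shulman \cite{PS} proved additivity of the Reidemeister trace by bicategorical methods. Matching fixed points with diagonal entries is Hopf's idea \cite{Hopf}. It was carried to the universal cover by Reidemeister and Wecken \cite{Rei,Wec}, and L\"uck \cite{Luck} organized the resulting invariants by additivity. Proposition~\ref{prop:normal} is a variant of Hopf's approximation. We do not assume the trace formulas of these authors.

There are other treatments of the transfer. The case $f=\id$ is in \cite{LM19}, and \cite{CCRY} studies the untwisted transfer through categorified traces. The refinement to $\mathrm{TR}$ in \cite[Thm.~9.19]{CLMPZ} takes the comparison with fixed point theory from \cite{Pon10}.

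\subsection{Outline}
Section~\ref{sect:thh} proves Morita invariance, and Section~\ref{sect:add} deduces additivity from it. Section~\ref{sect:expand} constructs the deformation of $f$ and is independent of both. These are combined in Section~\ref{sect:fixed} to prove Theorem~\ref{thm:main}. Theorem~\ref{thm:pi0} is proved in Section~\ref{sect:pi0}.

\subsection{Categories and Notation}
We work in $\infty$-categories, so smash products, colimits and mapping spectra are derived. A small stable category $\cC$ is regarded as a spectral category with mapping spectra $\cC(a,b)$. Exact functors are then spectral functors, and bimodules are functors $\cC^{\op}\times\cC\to\Sp$ that are exact in each variable. See \cite{BGT} for this dictionary, and \cite{HNS} for $\thh$ as a functor of a stable category and a bimodule. Beyond these foundations we use only textbook topology and the basic properties of the index listed in Section~\ref{sect:expand}.

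\section{THH and Morita Invariance}\label{sect:thh}

In this section we recall the cyclic bar construction and show that it can be computed on any set of generators. This one fact will give additivity, the identification of the twisted loop space, and Theorem~\ref{thm:pi0}.

\begin{defn}
Let $\cC$ be a small spectral category and $B$ a bimodule, contravariant in its first variable. The \textbf{topological Hochschild homology} $\thh(\cC;B)$ is the realization of
\[
[n]\longmapsto\bigvee_{c_0,\dots,c_n}\cC(c_0,c_1)\wedge\cdots\wedge\cC(c_{n-1},c_n)\wedge B(c_n,c_0).
\]
For $\varphi\in\pi_0B(c,c)$, the \textbf{class} $[\varphi]\in\pi_0\thh(\cC;B)$ is its image under the inclusion of the $0$-simplices.
\end{defn}

This is the bar construction for the colimit of $B$ weighted by $\cC(-,-)$, and it preserves colimits in $B$. A functor $G\colon\cC\to\cC'$ and a map $\beta\colon B\to B'(G-,G-)$ induce a map on $\thh$ that takes $[\varphi]$ to $[\beta\varphi]$. The class $[\varphi]$ is additive in $\varphi$. For $u\colon a\to b$ and $\psi\in\pi_0B(b,a)$, the two faces of the $1$-simplex $u\wedge\psi$ give
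\begin{equation}\label{eq:cyc}
[u_*\psi]=[u^*\psi].
\end{equation}
In particular, a class is unchanged by conjugation by an equivalence.

The \textbf{free bimodule} $E_{a,b}=\cC(-,a)\wedge\cC(b,-)$ corepresents $B\mapsto B(a,b)$. Its cyclic bar construction is the two-sided bar construction $\cC(b,-)\wedge_\cC\cC(-,a)$. By the Yoneda lemma, composition is therefore an equivalence
\begin{equation}\label{eq:free}
\thh(\cC;E_{a,b})\xto{\ \sim\ }\cC(b,a).
\end{equation}

\begin{lem}[Morita invariance]\label{lem:morita}
Let $\cC$ be a small stable category. Let $\cG\to\cC$ be a fully faithful spectral functor whose image generates $\cC$ as a thick subcategory. Then $\thh(\cG;B)\to\thh(\cC;B)$ is an equivalence for every $\cC$-bimodule $B$.
\end{lem}

\begin{proof}
Both sides preserve colimits in $B$, and the free bimodules generate all bimodules under colimits and shifts. So we may take $B=E_{a,b}$. By \eqref{eq:free} the map is then composition
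\[
\cC(b,-)\wedge_\cG\cC(-,a)\to\cC(b,a).
\]
This is an equivalence when $a$ comes from $\cG$, by the Yoneda lemma. Both sides are exact in $a$, so it is an equivalence for all $a$.
\end{proof}

\section{Additivity}\label{sect:add}

We now record the rules by which the transfer will be computed. Let $T$ be an exact endofunctor of a small stable category $\cC$, and let ${}_T\cC$ be the bimodule $\cC(T-,-)$. A \textbf{twisted endomorphism} is a map $\varphi\colon TM\to M$. It has a class in $\pi_0\thh(\cC;{}_T\cC)$.

\begin{lem}\label{lem:add}\leavevmode
\begin{enumerate}
\item Suppose given a map $u\colon M'\to M$, twisted endomorphisms $\varphi'$ of $M'$ and $\varphi$ of $M$, and a homotopy $\varphi\circ Tu\simeq u\circ\varphi'$. If $\varphi''$ is the induced twisted endomorphism of the cofiber $M''$ of $u$, then $[\varphi]=[\varphi']+[\varphi'']$.
\item $[\Sigma\varphi]=-[\varphi]$.
\item The class of a twisted endomorphism of a finite sum $\bigoplus M_r$ is the sum of the classes of its diagonal entries.
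\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\cD$ be the category of arrows in $\cC$, with $T$ acting objectwise. The given data form a twisted endomorphism $\Phi$ of the object $u\in\cD$. The source, target and cofiber functors $s,t,q\colon\cD\to\cC$ commute with $T$, and take $\Phi$ to $\varphi',\varphi,\varphi''$. So it suffices to prove $t_*=s_*+q_*$ on $\pi_0\thh(\cD;{}_T\cD)$.

Define $i,j\colon\cC\to\cD$ by $i(a)=(a\xto{\id}a)$ and $j(a)=(0\to a)$. These are fully faithful and commute with $T$. Their images generate $\cD$, because every arrow $u$ lies in a cofiber sequence $i(M')\to u\to j(M'')$. By Lemma~\ref{lem:morita} we may compute $\thh(\cD;{}_T\cD)$ using only the objects $i(a)$ and $j(a)$, taken as two disjoint families.

Since $i$ is left adjoint to $s$, both $\cD(ia,jb)$ and $\cD(Tia,jb)$ vanish. A cyclic word that involves both families must pass somewhere from the first to the second, so its summand in the cyclic bar construction vanishes. Hence
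\[
(i_*,j_*)\colon\thh(\cC;{}_T\cC)\vee\thh(\cC;{}_T\cC)\to\thh(\cD;{}_T\cD)
\]
is an equivalence. The identity $t_*=s_*+q_*$ holds on each summand, since
\[
(ti,si,qi)=(\id,\id,0)\qquad\text{and}\qquad(tj,sj,qj)=(\id,0,\id).
\]

(2) Apply (1) to the map $M\to0$.

(3) Let $\iota_r$ and $p_r$ be the inclusions and projections. By \eqref{eq:cyc},
$[\varphi]=\sum_r[\iota_r\circ p_r\circ\varphi]=\sum_r[p_r\circ\varphi\circ T\iota_r]$.
\end{proof}

\section{Expanding Simplicial Approximations}\label{sect:expand}

In this section we choose a representative of $f$ whose fixed points can be read off from a triangulation. We need three standard facts about the index and the Reidemeister trace; see \cite[VII.5]{Dold} and \cite[Ch.~I, \S\S3--5]{Jiang}.
\begin{itemize}
\item[(I1)] If $\ell$ is a linear endomorphism of $\mathbb R^k$ and $1-\ell$ is invertible, then $\ind(\ell,0)=\sign\det(1-\ell)$.
\item[(I2)] The index of an isolated fixed point $x$ depends only on the germ of the map at $x$. If a neighborhood of $x$ is mapped into a subpolyhedron $Y$, the index may be computed in $Y$.
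\item[(I3)] A homotopy equivalence $u\colon X\to X'$ and a homotopy $uf\simeq f'u$ induce an equivalence $\cL X^f\simeq\cL X'^{f'}$ that takes $R(f)$ to $R(f')$.
\end{itemize}
The last of these is what makes $R(f)$ well defined for the spaces in Theorem~\ref{thm:main}.

\begin{prop}\label{prop:normal}
Let $f$ be a self-map of a finite polyhedron $X$. There are a triangulation of $X$, with skeleta $X^k$, and a map $h\simeq f$ such that $h(X^k)\subset X^k$ for all $k$, and every open $k$-simplex $e$ is of one of the following types.
\begin{enumerate}
\item[(a)] $h(\bar e)$ does not meet $e$.
\item[(b)] $e$ contains exactly one fixed point $x$, and no other point of $\bar e$ maps to $x$. Near $x$ the restriction $h|_e$ is an invertible affine map into $e$. If $\delta=\pm1$ is the sign of its determinant, then $\ind(h,x)=(-1)^k\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $X=|K|$, and choose a simplicial approximation $g\colon L\to K$ to $f$, where $L$ is a subdivision of $K$ \cite[Thm.~2C.1]{Hat}. The triangulation will be $L$. Put $\varepsilon=1/(\dim X+2)$. In the barycentric coordinates $(t_v)$ of $L$, define $d\colon X\to X$ by
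\[
d(t)_v=\frac{\max(t_v-\varepsilon,0)}{\sum_w\max(t_w-\varepsilon,0)}.
\]
The denominator is positive, since some coordinate is at least $1/(\dim X+1)$. The map $d$ takes each closed simplex of $L$ to itself, so it is linearly homotopic to the identity. Then $h=g\circ d$ is homotopic to $f$ and preserves the skeleta of $L$.

Let $e$ be an open $k$-simplex of $L$. Then $h(\bar e)$ lies in $\sigma=g(\bar e)$, a closed simplex of $K$ of dimension at most $k$. If $\sigma$ misses $e$, we are in case (a). Otherwise $\sigma$ contains $e$, because it is a subcomplex of $L$. So $\sigma$ has dimension $k$, the map $g\colon\bar e\to\sigma$ is an affine isomorphism, and $e$ lies in the interior of $\sigma$.

Let $\tau\subset e$ be the smaller simplex on which all $k+1$ coordinates are at least $\varepsilon$. The map $d$ takes $\tau$ to $\bar e$ by an affine isomorphism, and takes the rest of $\bar e$ into $\partial e$. Hence $h$ takes $\tau$ to $\sigma$ by an affine isomorphism, and takes the rest of $\bar e$ into $\partial\sigma$. The inverse
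\[
c\colon\sigma\to\tau\subset\operatorname{int}\sigma
\]
has a fixed point $x$ by Brouwer's theorem, and $x\in c(\operatorname{int}\sigma)=\operatorname{int}\tau$. Take $x$ as the origin, so that $c$ is linear. Then $c(\sigma)\subset r\sigma$ for some $r<1$, so $c^m\to0$, and all eigenvalues of $c$ have modulus less than $1$. Thus $x$ is the only fixed point of $h$ in $e$. It is also the only point of $\bar e$ that maps to $x$.

It remains to compute the index. Near $x$ in $X$, the coordinates at vertices outside $\bar e$ are less than $\varepsilon$. So $d$ maps a whole neighborhood of $x$ into $\bar e$, and $h$ maps it into $\sigma$. By (I2) and (I1),
\[
\ind(h,x)=\sign\det(1-c^{-1})=\sign\det(-c^{-1})\cdot\sign\det(1-c).
\]
The last factor is $1$, since $\det(1-\lambda c)\neq0$ for $0\le\lambda\le1$. The first is $(-1)^k\delta$.
\end{proof}

\section{Fixed Point Invariants}\label{sect:fixed}

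We can now prove Theorem~\ref{thm:main}. We first describe the transfer and its target without choosing a basepoint.

\subsection{The transfer and the twisted loop space}
Regard $X$ as an $\infty$-groupoid, and let $\cC$ be the category of compact objects in $\Fun(X^{\op},\Sp)$. For a space $Y$ over $X$, let $\lr Y$ be the functor whose value at a point is $\Si$ of the homotopy fiber of $Y$ there. The construction $Y\mapsto\lr Y$ preserves weak equivalences and homotopy colimits. For a point $x$, the object $\lr x$ corepresents evaluation at $x$. So the objects $\lr x$ are compact, they generate $\cC$ as a thick subcategory, and
\[
\cC(\lr x,\lr y)\simeq\Si\Path(x,y).
\]
If $Y$ has finite homotopy type then $\lr Y$ is a finite colimit of these objects, and so lies in $\cC$. This applies to $\lr X$, the constant functor at $S$.

Let $F=f^*$ be restriction along $f$. Its left adjoint $f_!$ takes $\lr{Y\to X}$ to $\lr{Y\to X\xto{f}X}$, and so preserves $\cC$. The twisted $\thh$ in Theorem~\ref{thm:main} has coefficients $\Hom(M,FN)\simeq\cC(f_!M,N)$. That is,
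\[
\thh(\cC;F)=\thh(\cC;{}_{f_!}\cC),
\]
and Section~\ref{sect:add} applies with $T=f_!$. If $Y\subset X$ and $f(Y)\subset Y$, then $f$ induces a twisted endomorphism $f_Y\colon f_!\lr Y\to\lr Y$.

When $X$ is connected, a single object $\lr x$ generates, with endomorphism ring $A=\Si\Omega X$. Evaluation at $x$ then identifies $\cC$ with $\Mod^c_A$ \cite[Thm.~7.1.2.1]{HA}. It takes $\lr X$ to the trivial module $S$, and $F$ to the functor $-\wedge_AA_f$ of \cite{CP}. For disconnected $X$ we take $\cC$ as the meaning of $\Mod^c_{\Si\Omega X}$.

\begin{defn}\label{defn:transfer}
Let $G\colon\Mod^c_S\to\cC$ send a spectrum to the constant functor. The \textbf{transfer}
\[
\trf_f\colon\thh(\Mod^c_S)\to\thh(\cC;F)
\]
is the map induced by $G$ and the canonical equivalence $G\simeq FG$.
\end{defn}

The Morita equivalence $S=\thh(S)\simeq\thh(\Mod^c_S)$ is the class $[\id_S]$. The equivalence $\lr X\simeq F\lr X$ is adjoint to $f_X$, so
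\begin{equation}\label{eq:unit}
\trf_f[\id_S]=[f_X].
\end{equation}

\begin{rmk}
In \cite[\S6]{CP} the transfer is also written as a bicategorical trace, formed with the bimodules $\cC(G-,-)$ and $\cC(-,G-)$. There the coevaluation is induced by $G$ and the evaluation is composition. So that map also sends $[\id_S]$ to the $0$-simplex $f_X$, and a map out of $S$ is determined by this. Theorem~\ref{thm:pi0} shows that the description by a trace over $A$ agrees as well.
\end{rmk}

The next result is the twisted form of Goodwillie's computation \cite{Goo}.

\begin{prop}\label{prop:loops}
There is a canonical equivalence $\thh(\cC;F)\simeq\Si\cL X^f$. For a fixed point $x$, it takes the class of $f_x\colon f_!\lr x\to\lr x$ to $[x]$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:morita} we may restrict to the objects $\lr x$. The spectral category they span is $\Si$ applied to the path spaces of $X$. So a bimodule over it is a functor $Q\colon X^{\op}\times X\to\Sp$, and $\thh$ is the colimit of $Q$ weighted by the path spaces. These are the homotopy fibers of the diagonal $X\to X\times X$. The weighted colimit is therefore $\colim_{x\in X}Q(x,x)$, and the $0$-simplices map in by the structure maps of the colimit.

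In our case $Q(x,y)=\Si\Path(f(x),y)$. The spaces $\Path(f(x),x)$ are the fibers of the fibration $\cL X^f\to X$, so the colimit is $\Si\cL X^f$. Finally, $f_x$ is the constant path in $\Path(f(x),x)$.
\end{proof}

\subsection{The sum over simplices}
For $Z\subset Y\subset X$, write $\lr{Y,Z}$ for the cofiber of $\lr Z\to\lr Y$. This is homotopy invariant and satisfies excision, because $\lr-$ preserves homotopy pushouts. If $f$ takes $(Y,Z)$ into $(Y',Z')$, it induces a map $f_!\lr{Y,Z}\to\lr{Y',Z'}$, naturally in both pairs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:unit} we must show that $[f_X]=R(f)$. The class $[f_X]$ and the equivalence of Proposition~\ref{prop:loops} are constructed from the $\infty$-groupoid $X$ and its endomorphism, so they are invariant in the sense of (I3). We may therefore replace $X$ by a finite polyhedron \cite[Thm.~2C.5]{Hat}, and $f$ by the map $h$ of Proposition~\ref{prop:normal}.

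The map $h$ preserves the skeleta, and their successive cofibers are
\[
\lr{X^k,X^{k-1}}\simeq\bigoplus_{\dim e=k}\lr{\bar e,\partial e}.
\]
Parts (1) and (3) of Lemma~\ref{lem:add} give
\begin{equation}\label{eq:sum}
[h_X]=\sum_e[h_e],
\end{equation}
where $e$ runs over all open simplices and $h_e$ is the diagonal entry at $\lr{\bar e,\partial e}$.

Fix an open $k$-simplex $e$ and a point $x\in e$. The map $\lr{X^k,X^{k-1}}\to\lr{X^k,X^k\setminus x}$ is an equivalence on the summand of $e$ and is null on the others. So $h_e$ is the composite
\begin{equation}\label{eq:entry}
h_!\lr{\bar e,\partial e}\xto{\ h\ }\lr{X^k,X^k\setminus x}\xleftarrow{\ \sim\ }\lr{\bar e,\partial e}.
\end{equation}
If $e$ has type (a), then $h(\bar e)\subset X^k\setminus x$, and $h_e=0$. Such a simplex contains no fixed point.

If $e$ has type (b), take $x$ to be its fixed point, and choose an open ball $U\subset e$ about $x$ with $h(U)\subset e$. Since $h$ takes $\bar e\setminus x$ into $X^k\setminus x$, we may replace $\partial e$ by $\bar e\setminus x$ in \eqref{eq:entry}. Excision then identifies $h_e$ with
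\begin{equation}\label{eq:local}
h_!\lr{U,U\setminus x}\xto{\ h\ }\lr{e,e\setminus x}\xleftarrow{\ \sim\ }\lr{U,U\setminus x}.
\end{equation}
For $Y\subset V\subset X$ with $V$ contractible, the diagonal $Y\to Y\times V$ is an equivalence of spaces over $V$. This gives $\lr Y\simeq\Si Y\wedge\lr V$, compatibly with inclusions and with $h$. Taking $V=U$ and $V=e$ exhibits \eqref{eq:local} as the smash product of two maps. The first is the self-map of $S^k$ given by the local degree of $h|_e$ at $x$, which is $\delta$. The second is $h_!\lr U\to\lr e\simeq\lr U$, which the equivalences $\{x\}\subset U\subset e$ identify with $h_x$.

So $h_e$ is conjugate to $\delta\cdot\Sigma^kh_x$. By Lemma~\ref{lem:add}(2) and Propositions~\ref{prop:normal} and~\ref{prop:loops},
\[
[h_e]=(-1)^k\delta\,[h_x]=\ind(h,x)\,[x].
\]
Each fixed point lies in exactly one open simplex, so \eqref{eq:sum} is the sum \eqref{eq:R}.
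\end{proof}

\begin{rmk}\label{rmk:factor}
The display in \cite[Thm.~1.1]{CP} has the form
\[
\thh(\Mod^c_S)\xto{\ \trf_{\id}\ }\thh(\cC)\longrightarrow\thh(\cC;F).
\]
A homotopy $\id\simeq f$ gives an equivalence $\id\simeq F$ that induces the second arrow, and then the composite is $\trf_f$. For general $f$ no choice of second arrow gives $R(f)$. If $X=S^1$ and $f$ is constant, then $R(f)\neq0$. But the first arrow is $R(\id)$ by Theorem~\ref{thm:main}, and this is zero because a rotation has no fixed points.
\end{rmk}

\section{The Morita Equivalence on \texorpdfstring{$\pi_0$}{pi0}}\label{sect:pi0}

In this section $A$ is any ring spectrum, $Q$ is an $(A,A)$-bimodule, and $\cC=\Mod^c_A$. Put $B(M,N)=\Hom_A(M,N\wedge_AQ)$, so that $B(A,A)=Q$. Lemma~\ref{lem:morita}, applied to the single generator $A$, gives the Morita equivalence $\thh(A;Q)\to\thh(\cC;B)$.

For a compact module $M$, let $DM=\Hom_A(M,A)$, with evaluation $\epsilon\colon DM\wedge M\to A$. Composition is an equivalence $M\wedge_ADM\to\cC(M,M)$, and the coevaluation $\eta$ is the preimage of $\id_M$.

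\begin{defn}[\cite{Pon10}]
The \textbf{bicategorical trace} of $\varphi\colon M\to M\wedge_AQ$ is
\[
S\xto{\ \eta\ }M\wedge_ADM\overset{\theta}{\cong}\thh(A;DM\wedge M)\xto{\ (\epsilon\wedge1)(1\wedge\varphi)\ }\thh(A;Q),
\]
where $\theta$ rotates the bar construction. Since $\theta$ is natural, it makes no difference whether $\varphi$ is applied before or after it.
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:pi0}]
The element $\varphi\in\pi_0B(M,M)$ classifies a map of bimodules $E_{M,M}\to B$ that takes $\id_M\wedge\id_M$ to $\varphi$. At the pair $(A,A)$ this map is $(\epsilon\wedge1)(1\wedge\varphi)\colon DM\wedge M\to Q$. The Morita equivalence is natural in the bimodule, so the following square commutes.
\[
\begin{tikzcd}
\thh(A;DM\wedge M)\ar[r]\ar[d,"\sim"']&\thh(A;Q)\ar[d,"\sim"]\\
\thh(\cC;E_{M,M})\ar[r]&\thh(\cC;B)
\end{tikzcd}
\]
By \eqref{eq:free}, composition identifies the lower left corner with $\cC(M,M)$. Both $[\id_M\wedge\id_M]$ and the image of $\theta\eta$ become $\id_M$, so they are equal. Thus $\theta\eta$ goes to $\tr(\varphi)$ along the top, and to $[\varphi]$ along the left and bottom.
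\end{proof}

\end{document}
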